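# Sharp rates for cooperative learning from intermittent measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leonard and Olshevsky studied $n$ nodes that learn a vector from intermittent noisy measurements over noisy, time-varying links. For their protocol they bounded the total squared error by $O(n^3d_{\max}\ln t/t^{1-\epsilon})$. We show that its exact worst-case order is $n^2/t^{1-\epsilon}$, and we find the sharp dependence on the connectivity and measurement periods. We then give a protocol with error $O(n^2\log n/t)$ after $O(n\log n)$ rounds, even on unbalanced directed graphs. In the uniform norm it is optimal among all protocols up to logarithmic factors in $n$. This answers their question about polynomial-time learning on directed graphs. Our protocol exchanges one data-independent integer in place of the degree exchanged by theirs. With only anonymous relative observations, we prove an exponential lower bound on directed graphs.

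## 1. Model and previous results

There are $n\ge2$ nodes and an unknown $\mu\in\mathbb R^l$. In round $t=1,2,\dots$, node $i$ holds an estimate $v_i(t)$. For each in-neighbor $j$ in a graph $G(t)$, it observes
$$o_{ij}(t)=v_j(t)-v_i(t)+w_{ij}(t).$$
Each node $i$ in a set $S(t)$ also observes $o_i(t)=\mu-v_i(t)+w_i(t)$.

The schedule $(G(t),S(t))$ is fixed in advance and satisfies two conditions:

- The union of the graphs in each *window* $\{kB+1,\dots,(k+1)B\}$ is strongly connected.
- Any $T$ consecutive rounds include one with $S(t)\neq\emptyset$.

We consider two noise models.

- *Independent noise*, the model of [1]: the noise vectors are independent and centered. Entries of $w_i$ have variance $\sigma^2$, and entries of $w_{ij}$ have variance $\sigma'^2$. Put $s=\max(\sigma,\sigma')$.
- *Martingale noise*, which is more general: given all earlier rounds, each entry has mean zero and variance at most $s^2$. Dependence within a round is arbitrary.

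Write $K=B\lceil T/B\rceil$, so that $\max(B,T)\le K<B+T$. The total and uniform errors are
$$Z(t)=\sum_i\|v_i(t)-\mu\|^2,\qquad Z^*(t)=\sup_{u\ge t}\max_i\|v_i(u)-\mu\|^2 .$$
The letters $c,C$ denote positive absolute constants that may change from line to line.

**The Leonard–Olshevsky theorem.** For undirected graphs with degrees $d_i=d_i(t)$, the protocol of [1] is
$$v_i(t+1)=v_i(t)+\Delta(t)\Big(\sum_{j\sim i}a_{ij}o_{ij}(t)+\tfrac14\mathbf 1_{i\in S(t)}\,o_i(t)\Big),\qquad a_{ij}=\frac1{4\max(d_i,d_j)}.\tag{1}$$
Let $\Delta(t)=t^{\epsilon-1}$ with $0<\epsilon<1$, let $d_{\max}$ be the largest degree, and let $M=\max_t|S(t)|$. The main theorem of [1] bounds $EZ(t)$ by
$$C\,l\,n^2d_{\max}K^{3-\epsilon}(M\sigma^2+n\sigma'^2)\frac{\ln t}{t^{1-\epsilon}}\tag{2}$$
plus a decaying multiple of $Z(1)$. It applies once $t^\epsilon$ exceeds a quantity of order at least $n^2d_{\max}K\ln n$.

If every $G(t)$ is connected, the coefficient in (2) becomes $Cl\mathcal HT^{2-\epsilon}(M\sigma^2+nT\sigma'^2)$. Here $\mathcal H$ is the largest hitting time of the walks with transition probabilities $a_{ij}$. The authors ask whether these bounds can be improved, whether a faster protocol exists, and whether polynomial bounds are possible on directed graphs.

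**Other work.** I know of no later improvement of (2) in this model. The closest results are the following.

- For noiseless Metropolis averaging, [2] gives convergence time $O(n^2d_{\max}B)$. The bound $O(n^2)$ is known when every individual graph is connected [3, 4].
- Chen, Wang, Chen and Yin [5] obtain the rate $1/t$ for the disagreement in noisy averaging. They require balanced graphs and use a gain of order $n^3B/t$.
- For unbalanced directed graphs with noise, Huang [6] proves convergence to consensus. A recent method for the broader problem of optimization has rate approaching $t^{-1/3}$ [7].
- Feinerman and Korman [8] obtain near-optimal estimates by exchanging a confidence parameter. They require interacting nodes to have disjoint histories, which cannot persist in the present model.

## 2. Results

### The original protocol

**Theorem 1.** Consider (1) on undirected graphs with independent noise and any nonincreasing $\Delta(t)\in(0,1]$. Put
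$$\tau=n^2B+nT,\qquad V=n\sigma^2+\tau\sigma'^2,\qquad \Gamma(u,t)=\frac1\tau\sum_{r=u}^{t-1}\Delta(r).$$

(a) For all $t\geq1$,
$$EZ(t)\le Ce^{-c\Gamma(1,t)}Z(1)+ClV\max_{u\le t}\Delta(u)e^{-c\Gamma(u,t)}.$$
In particular, if $\Delta(t)=t^{\epsilon-1}$ and $t^\epsilon\ge C\tau\ln\tau$, then
$$EZ(t)\le Cl\,\frac{n\sigma^2+(n^2B+nT)\sigma'^2}{t^{1-\epsilon}}+CZ(1)e^{-c(t^\epsilon-1)/(\epsilon\tau)}.\tag{3}$$

(b) If every $G(t)$ is connected, (a) also holds with $\tau=\mathcal H+nT$ and $V=n\sigma^2+\tau\sigma'^2\ln(1+n)$, this $V$ being the numerator in (3).

(c) Both terms of (3) are sharp for all $n\ge4$, $B$, $T$ and $\epsilon$. Some schedule has $\liminf t^{1-\epsilon}EZ(t)\ge clV$. Some schedule and initial state have, without noise, $Z(t)\ge Z(1)e^{-Ct^\epsilon/(\epsilon\tau)}>0$ for all large $t$.

The proof also shows that noiseless lazy Metropolis averaging has convergence time $O(n^2B)$ on all $B$-connected sequences.

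### A faster protocol

**The level protocol.** Node $i$ has a fixed integer parameter $m_i$ and a *level* $k_i$, initially $0$. Its level is visible to the nodes that observe it. In each round it records at most one *sample*:

- if $i\in S(t)$, it records $o_i(t)$;
- otherwise it records the mean of $o_{ij}(t)$ over the in-neighbors with $k_j>k_i$, if there are any.

The node keeps $v_i$ fixed until it has $N=m_i4^{k_i}$ samples. It then updates $v_i$, discards the samples, and increases $k_i$ by one. There are two update rules.

**Rule A.** Take $m_i=1$. Add to $v_i$ the weighted mean of the samples, giving the $r$th sample weight $2r/(N(N+1))$.

**Rule B.** Fix a common bound $\bar s\ge s$ with $\bar s>0$. Take $m_i=2b_i-1$, where the integers $b_i\ge2$ satisfy $\sum_i2^{-b_i}\le1$. Split the samples into $m_i$ consecutive groups of size $4^{k_i}$. In each coordinate, add the median of the group means to $v_i$, and round the result to the nearest multiple of $h_{k_i}=8\bar s\,2^{-k_i}$.

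Nodes labelled $1,\dots,n$ can use $b_i=\lceil2\log_2(i+1)\rceil$ without knowing $n$. Anonymous nodes can choose a common $b_i$ from any polynomial upper bound on $n$. In both cases $m:=\max_im_i=O(\log n)$.

**Theorem 2.** Allow directed graphs, martingale noise and arbitrary initial values.

(a) Under Rule A, for all $t>nK$,
$$EZ(t)\le 29\,l\,n^3Ks^2/t.$$

(b) Under Rule B, for all $t>nKm$,
$$EZ^*(t)\le \frac{C\,l\,nKm\,\bar s^2}{t}.$$
In particular, $EZ(t)=O(l\,n^2K\bar s^2\log n/t)$.

For comparison, fix $l,B,T$ and $\sigma=\sigma'=1$. Wherever (2) applies, it is at least of order $n^5d_{\max}^2/t$, whatever the choice of $\epsilon$. Rule B gives $n^2\log n/t$.

Like the degree $d_j$ used in (1), the level is an exactly communicated integer that depends only on the schedule. It carries no information about $\mu$ or the noise, and it is at most $1+\log_4t$. Neither rule uses $B$ or $T$, and Rule A uses no parameters at all. Rule B requires each node to know its own $v_i$ in common coordinates, so that the rounding grids agree.

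### Lower bounds

In a *general protocol*, $v_i(t)$ is any measurable function of node $i$'s initial value and past observations, the entire schedule, and a shared random seed. This includes any use of degrees or levels. A protocol is *relative* if the displacement $v_i(t)-v_i(1)$ depends only on the observations, the schedule and the seed. Protocol (1) and Rule A are relative.

**Theorem 3.** Let $l=1$ and $B=T=K$. In rounds $t\equiv1\pmod K$, let $G(t)$ be the undirected path $1,\dots,n$ and let $S(t)=\{1\}$. In other rounds let both be empty. Let every noise variable be $N(0,s^2)$.

(a) Let the noise be independent, $v(1)=0$ and $n\ge C$. If a general protocol satisfies $EZ^*(t)\le AKs^2/t$ for all $\mu\in[-1,1]$ and all $t\ge t_0$, then $A\ge cn/\ln^2n$.

(b) With independent noise and suitable Gaussian initial errors, every relative protocol has $\liminf tEZ(t)\ge n^2Ks^2/4$.

(c) With suitable martingale noise and Gaussian initial errors, every relative protocol has $\liminf tEZ(t)\ge(n-1)^3Ks^2/3$.

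Thus Rule B is optimal for $Z^*$ among all protocols up to a factor $O(\log^3n)$. Rule A is optimal up to a constant among relative protocols under martingale noise.

The last theorem shows that relative protocols on directed graphs need some way to tell neighbors apart, such as levels.

**Theorem 4.** For every even $n\ge6$ there is a fixed strongly connected digraph, with all in-degrees $2$ and one node measuring in every round, that has the following property. Let $l=1$ and let the noise be independent $N(0,1)$. Consider a relative protocol in which each node receives its two neighbor observations as an unordered pair. Let $\beta\in(1/2,1]$ and $A\ge1$. Suppose $EZ(t)\le At^{-\beta}$ for all $t\ge A$ whenever $\max_i|v_i(1)-\mu|\le1$. Then
$$A\ge c\,2^{(\beta-1/2)n}/n.$$

Protocol (1) and both rules act coordinatewise, so we take $l=1$ in all proofs.

## 3. Proof of Theorem 1

Define the symmetric matrix $L(t)$ by
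$$x^\top L(t)x=\mathcal E_t(x)+\tfrac14\sum_{i\in S(t)}x_i^2,\qquad \mathcal E_t(x)=\sum_{\{i,j\}\in G(t)}a_{ij}(x_i-x_j)^2 .$$
The matrix $W(t)=I-\Delta(t)L(t)$ is symmetric, nonnegative and substochastic, and $W_{ii}\ge\frac12$. The error $e=v-\mu\mathbf 1$ satisfies
$$e(t+1)=W(t)e(t)+\Delta(t)\xi(t).$$
The $\xi_i(t)$ are independent and centered, with variance at most $\sigma^2\mathbf 1_{i\in S(t)}+\sigma'^2$.

Put $\Phi(t,u)=W(t-1)\cdots W(u)$, with $\Phi(t,t)=I$. Then
$$EZ(t)=\|\Phi(t,1)e(1)\|^2+\sum_{r<t}\Delta(r)^2E\|\Phi(t,r+1)\xi(r)\|^2.\tag{4}$$

### 3.1 A potential

For vectors $x\ge0$, let $\Psi(x)=\sum_i\psi(x_i)$, where $\psi(a)=(\sqrt{1+a}-1)^2$. We have $\psi(0)=\psi'(0)=0$ and
$$\psi''(a)=\tfrac12(1+a)^{-3/2},\qquad \tfrac16\min(a,a^2)\le\psi(a)\le\min(a,a^2).$$
Let $D(a,b)=\psi(a)-\psi(b)-\psi'(b)(a-b)$. This is the integral of $\psi''(\theta)|a-\theta|$ over the interval between $a$ and $b$.

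Consider one step $x'=W(t)x$ with $\Delta(t)\ge\delta$. Regard each row of $W$ as a probability distribution by placing its missing mass at the value $0$. Summing the gaps in Jensen's inequality over the rows gives
$$\Psi(x)-\Psi(x')\ge\frac\delta4\sum_{i\in S(t)}\psi(x_i)+\sum_iJ_i,\qquad J_i=\sum_jW_{ij}D(x_j,x_i')\geq0.\tag{5}$$

We need two lower bounds on these gaps. First suppose $\max x\le\lambda$. On $[0,\lambda]$ we have $D(a,b)\ge\frac12\psi''(\lambda)(a-b)^2$. Also $W_{ii}\ge\sum_{j\ne i}W_{ij}$ and $(x_i-x_i')^2+(x_j-x_i')^2\ge\frac12(x_i-x_j)^2$. Hence
$$\sum_iJ_i\ge\tfrac12\delta\,\psi''(\lambda)\,\mathcal E_t(x).\tag{6}$$

Second, if $i\sim j$, $q\ge1$, $x_i\le q$ and $x_j\ge6q$, then
$$J_i\ge c\min\big(\sqrt q,\ \delta a_{ij}x_j/\sqrt q\big).\tag{7}$$
Indeed, if $x_i'\ge2q$, integrating over $[q,2q]$ gives $D(x_i,x_i')\ge c\sqrt q$. Otherwise, integrating over $[2q,3q]$ gives $D(x_j,x_i')\ge cx_j/\sqrt q$.

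### 3.2 One window

The next lemma is the main step. It removes all dependence on degrees, although the individual graphs may be disconnected.

**Lemma 5.** Let $x\ge0$, $\|x\|_1\le n$, $\lambda=\max x>0$ and $\min x\le\lambda/2$. Apply the matrices of one window, in either time order, with step sizes in $[\delta,1]$. Then $\Psi$ decreases by at least $c\delta\psi(\lambda)/n$.

*Proof.* Throughout the window, the values stay in $[0,\lambda]$ and sum to at most $n$. Put
$$\Lambda=\max(\lambda,1),\qquad k=n/\Lambda\ge1,\qquad\rho=192k/\lambda .$$
The formulas for $\psi$ give
$$\psi''(\lambda)\lambda/\rho\ge c\lambda^2\Lambda^{-1/2}/n\ge c\psi(\lambda)/n.\tag{8}$$
If a node of value at least $\lambda/2$ ever measures, (5) proves the lemma. Assume this does not happen.

*Step 1: steep edges.* At a given step put $z_i=\max(x_i,1)$. Call an edge $\{i,j\}$ *steep* if $z_j\ge\Lambda/12$ and $z_i\le z_j/6$. Suppose such an edge occurs. Then $x_j=z_j\ge\lambda/12$. Let $d=\max(d_i,d_j)$ and $Q=12(n/d)^2$.

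If $x_i\le Q$, apply (7) with $q=z_i\in[1,Q]$. Since $\lambda\le n$, this gives $J_i\ge c\delta\lambda/n$.

If $x_i>Q$, let $h$ be an endpoint of degree $d$, and put $q=2n/d$. Then $x_h>Q\ge6q$. Because the values sum to at most $n$, at least $d/2$ neighbors of $h$ have value at most $q$. Apply (7) at each of them, using $x_h\le n$ and the fact that all edge weights are at least $1/(4n)$. The decrease is at least
$$c\,d\,\frac{\delta Q}{n\sqrt q}\ge c\delta\sqrt{n/d}\ge c\delta\lambda/n.$$

Since $\lambda\ge\psi(\lambda)$, the lemma holds in both cases. So assume that no steep edge occurs.

Call a node *high* at a given step if $z_i\ge\Lambda/72$. As $\sum z_i\le2n$, there are at most $144k$ high nodes. Since no edge is steep, every node within graph distance two of a node of value at least $\lambda/2$ is high.

*Step 2: thresholds that stay sparse.* For $\theta\ge0$, the quantity $F(\theta)=\sum_i(x_i-\theta)_+$ never increases during a step. Let $g(\theta)$ be its total decrease over the window. The total decrease of $\Psi$ equals $\int_0^\infty\psi''(\theta)g(\theta)\,d\theta$. By (8), we may therefore assume that $g>1/(64\rho)$ only on a subset of $(3\lambda/4,\lambda)$ of measure at most $\lambda/16$.

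At most $2k$ initial values exceed $\lambda/2$. Consider those $\theta$ for which some interval $[\theta-r,\theta+r]$ contains more than $\rho r$ of these values. By the Hardy–Littlewood weak-type inequality, with constant $3$, such $\theta$ have measure at most $12k/\rho=\lambda/16$.

Remove both exceptional sets from $(3\lambda/4,\lambda)$. The remaining set $\Theta$ has measure at least $\lambda/8$. We claim that at every step, for all $\theta\in\Theta$ and $r>0$,
$$N(r):=\#\{i\text{ high}:|x_i-\theta|\le r\}\le6\rho r.\tag{9}$$

For $r\ge\lambda/8$ this follows from the bound $144k$. For $r<\lambda/8$, use the identity
$$\sum_i(2r-|x_i-\theta|)_+=F(\theta-2r)-2F(\theta)+F(\theta+2r).$$
Initially this quantity is at most $4\rho r^2$. By the monotonicity of $F$ in time, it never exceeds its initial value by more than $2g(\theta)$. It is always at least $rN(r)$. Hence
$$N(r)\le4\rho r+\frac1{32\rho r}.$$
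At $r_0=1/(8\rho)<\lambda/8$ the right side equals $3/4$, so $N(r)=0$ for $r\le r_0$. For $r\ge r_0$ the right side is at most $6\rho r$. This proves (9).

*Step 3: crossing the thresholds.* For $\theta\in\Theta$, the set $\{i:x_i>\theta\}$ is initially nonempty and proper. None of its members measures, so it stays unchanged until an edge leaves it. Since the union graph is connected, at some step an edge has endpoint values $x_j\le\theta<x_i$. Both endpoints are high.

It follows that $\Theta$ is covered by nondegenerate value ranges $[\alpha,\beta]$ of connected components of the subgraphs induced by high nodes, taken over all steps.

Take one such component $\mathcal C$ whose range meets $\Theta$, and put $R=\beta-\alpha$. By (9), $|\mathcal C|\le6\rho R$. Take a shortest path in $\mathcal C$ from a node of value $\beta$ to the set of nodes of value at most $\max(\alpha,\lambda/2)$. Its endpoint values differ by at least $R/4$.

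All nodes of this path except the last have value above $\lambda/2$. By Step 1, all neighbors of path nodes lie in $\mathcal C$. A vertex is adjacent to at most three vertices of a shortest path, so the degrees along the path sum to at most $3|\mathcal C|$. (This degree count is the one used in [3].) Thus $\sum1/a_{ij}\le24|\mathcal C|$ along the path. By Cauchy–Schwarz, $\mathcal C$ contributes at least
$$\frac{(R/4)^2}{24|\mathcal C|}\ge\frac{cR}\rho$$
to $\mathcal E_t(x)$.

The ranges cover $\Theta$, so the energies summed over the window total at least $c\lambda/\rho$. Now (6) and (8) finish the proof. ∎

*Consequence for averaging.* Take no measurements and $\Delta\equiv1$. Apply the lemma to $\eta(x-\min x\cdot\mathbf 1)$ and let $\eta\to0$. Since $\psi(a)\sim a^2/4$, the quantity $\sum_i(x_i-\bar x)^2$ decreases in each window by at least $c(\max x-\min x)^2/n$. It therefore contracts by a factor $1-c/n^2$ per window.

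### 3.3 Blocks

Partition time into blocks $[t_b,t_{b+1})$, where $t_b=2Kb+1$ and $b\geq0$. Put $\gamma_b=K\Delta(t_{b+1})/\tau$. Since $nK\le\tau$, we have $n\gamma_b\le1$.

Let $x\ge0$ with $\|x\|_1\le n$. Let $x'$ result from applying block $b$ in either order. We claim that
$$\Psi(x)-\Psi(x')\ge c\,n\gamma_b\,\psi(\|x'\|_\infty).\tag{10}$$

The maximum value is at least $\|x'\|_\infty$ throughout the block. If Lemma 5 applies to each of the first $K/B$ windows, summing it gives (10), because $\tau\ge n^2B$. Otherwise, at some moment in the first half of the block, all values are at least $\|x'\|_\infty/2$. This persists until the next measurement, which occurs within the block. Then (5) and $nK\le\tau$ give (10).

Scaling $x$ towards zero in (10) shows that, for every $x\ge0$,
$$\|x\|^2-\|x'\|^2\ge c\,n\gamma_b\|x'\|_\infty^2\ge c\gamma_b\|x'\|^2.\tag{11}$$
The matrices are nonnegative, so the block product has squared operator norm at most $e^{-c\gamma_b}$. By monotonicity of $\Delta$, the complete blocks in $[u,t)$ satisfy $2\sum\gamma_b\ge\Gamma(u,t)-4K/\tau$. The remaining matrices have norm at most $1$. Therefore
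$$\|\Phi(t,u)\|^2\le Ce^{-c\Gamma(u,t)}.\tag{12}$$

### 3.4 The noise

Fix $t$ and $i$. Let $p(u)$ be the $i$th row of $\Phi(t,u)$, written as a column, and let $y(u)=\|p(u)\|^2$. Then $p(u)=W(u)p(u+1)$ and $\|p(u)\|_1\le1$. Also $y$ is nondecreasing and at most $1$.

With $\lambda=\|np(u)\|_\infty$, we have $ny(u)\le\min(\lambda,\lambda^2)\le6\psi(\lambda)$. Apply (10) to $np$, going backwards in time. Since $\Psi(np(t))\le n$, telescoping gives
$$\sum_{b:\,t_{b+1}\le t}n\gamma_b\,y(t_b)\le C.\tag{13}$$

For $r$ in block $b-1$, where $t_{b+1}\le t$,
$$\Delta(r)y(r+1)\le\Delta(t_{b+1})y(t_b)+\big(\Delta(t_{b-1})-\Delta(t_{b+1})\big).$$
Summed over these rounds, the differences telescope to at most $4K$. At most $4K$ rounds $r<t$ remain. Hence $\sum_{r<t}\Delta(r)y(r+1)\le C\tau/n+8K\le C\tau/n$. Summing over $i$ gives
$$\sum_{r<t}\Delta(r)\|\Phi(t,r+1)\|_F^2\le C\tau.\tag{14}$$

For the measurement noise, note that the entries of $\Phi$ lie in $[0,1]$. Thus
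$$\frac{\Delta(r)}4\sum_{j\in S(r)}\sum_i\Phi(t,r+1)_{ij}^2\le\mathbf 1^\top\Phi(t,r+1)\mathbf 1-\mathbf 1^\top\Phi(t,r)\mathbf 1 .$$
The right side telescopes to at most $n$. Combining this with (14), for every $t$,
$$\sum_{r<t}\Delta(r)\,E\|\Phi(t,r+1)\xi(r)\|^2\le CV.\tag{15}$$

**Proof of (a).** Split the sum in (4) into the intervals $I_k=\{r<t:k\le\Gamma(r,t)<k+1\}$. For nonempty $I_k$, let $t'=1+\max I_k$, so that $\Gamma(t',t)\ge k-1$. Apply (12) to $\Phi(t,t')$ and (15) at time $t'$. The contribution of $I_k$ is at most
$$CVe^{-ck}\max_{r\in I_k}\Delta(r)\le CVe^{-ck/2}\max_{u\le t}\Delta(u)e^{-c\Gamma(u,t)/2}.$$
Sum over $k$, and apply (12) to the first term of (4). This gives the general bound.

Now let $\Delta(t)=t^{\epsilon-1}$ and $a=\epsilon\ln(t/u)$. Since $1-e^{-a}\ge a/(1+a)$,
$$\Gamma(u,t)\ge\frac{t^\epsilon(1-e^{-a})}{\epsilon\tau}\ge\frac{t^\epsilon}{\tau(1+\ln t^\epsilon)}\ln\frac tu .$$
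If $t^\epsilon\ge C\tau\ln\tau$, then $c\Gamma(u,t)\ge\ln(t/u)$. The maximum in the general bound is then $\Delta(t)$, which proves (3).

**Proof of (b).** Here $B=1$ and $K=T$. By the commute-time identity [9], all effective resistances for the conductances $a_{ij}$ are at most $2\mathcal H/n$. Hence
$$\mathcal E_t(x)\ge\frac n{2\mathcal H}(\max x-\min x)^2.$$
Inequalities (5) and (6) also hold for $\psi(a)=a^2$. Using this bound in place of Lemma 5, the two cases of §3.3 give (11) and (12) with $\tau=\mathcal H+nT$.

Since $\|p\|_\infty^2\ge\max(y^2,y/n)$, inequality (11) gives
$$y(t_{b+1})-y(t_b)\ge c\gamma_b\,y(t_b)\big(1+ny(t_b)\big).$$
As $n\gamma_by(t_b)\le1$, the quantity $\ln(1+ny)$ increases by at least $cn\gamma_by(t_b)$ across block $b$. So (13) holds with right side $C\ln(1+n)$. The rest of the proof is unchanged.

**Proof of (c).** Consider a schedule of period $P$. Let $\bar L\succ0$ and $\bar\Sigma$ be the averages of $L(t)$ and $\operatorname{Cov}\xi(t)$ over a period. Let $X$ solve $\bar LX+X\bar L=\bar\Sigma$, and put $Y(t)=\operatorname{Cov}e(t)/\Delta(t)-X$.

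For $j\le P$ we have $\Delta(t+j)=\Delta(t)+o(\Delta(t)^2)$. Expanding the covariance recursion over one period therefore gives
$$Y(t+P)=Y(t)-P\Delta(t)\big(\bar LY(t)+Y(t)\bar L\big)+o(\Delta(t))\big(1+\|Y(t)\|_F\big).$$
Since $\bar L\succ0$ and $\sum\Delta(t)=\infty$, it follows that $Y(t)\to0$. Thus
$$\liminf EZ(t)/\Delta(t)\ge\operatorname{tr}X=\tfrac12\operatorname{tr}(\bar L^{-1}\bar\Sigma).\tag{16}$$

In the first schedule, the graph is a fixed path and all nodes always measure. Then $\bar\Sigma\succeq\sigma^2I/16$ and $\bar L\preceq I$, so (16) is at least $n\sigma^2/32$.

For the second schedule, split the path into $\lfloor n/2\rfloor$ consecutive groups of two or three nodes. Edges within groups are always present. The other path edges appear once every $B$ rounds, and node $1$ measures once every $T$ rounds. Then $\bar\Sigma\succeq\sigma'^2I/64$.

The test vector $\mathbf 1$ gives $\lambda_{\min}(\bar L)\le1/(4nT)$. The test vector equal to $0,1,2,\dots$ on successive groups gives $\lambda_{\min}(\bar L)\le C/(n^2B)$. So $\lambda_{\min}(\bar L)\le C/\tau$, and (16) is at least $c\tau\sigma'^2$. One of the two schedules therefore attains $cV$.

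Finally, in the second schedule take $e(1)=u$, the entrywise positive eigenvector of $\bar L$ for $\lambda_{\min}$. The product over one period maps $u$ to a vector that is entrywise at least $(1-P\lambda_{\min}\Delta(t)-o(\Delta(t)))u$. The matrices are nonnegative with positive diagonal, so iterating this inequality proves the last assertion. ∎

## 4. Proof of Theorem 2

Levels and sampling times depend only on the schedule, so they are deterministic. An update from level $j$ to level $j+1$ has *order* $j$, and its *output* is the new value of $v_i$. Each node makes at most one update of each order.

Every sample for an update of order $j$ has the form $X-v_i+w$. Here $X$ is either $\mu$ or a convex combination of earlier outputs of order at least $j$. The noise $w$ has conditional mean zero and conditional variance at most $s^2$. Since $v_i$ is constant while the samples are collected, it cancels from the output under both rules.

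**Progress of the levels.** Partition time into periods of $K$ rounds. Suppose the minimum level at the start of a period is $j$. We claim that some node records a sample at level $j$ during this period.

If not, the set of level-$j$ nodes stays fixed throughout the period. If this set contains every node, one of its members measures. Otherwise, strong connectivity gives one of its members an in-neighbor of higher level. Either event produces a sample, a contradiction.

At most $nm4^j$ samples are ever recorded at level $j$. So all levels are at least $k$ once $t>nKm(4^k-1)/3$. Given $t>nKm$, take the largest such $k$ and put $j_0=k-1\geq0$. From round $t$ on, every estimate is an output of order at least $j_0$, and
$$4^{-j_0}\le\frac{16nKm}{3t}.\tag{17}$$

**Rule A.** Consider an update with $N$ samples, and suppose $E(X_r-\mu)^2\le P$ for all of them. The error of the output is $y_N$, where $y_0=0$ and
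$$y_r=(1-\alpha_r)y_{r-1}+\alpha_r(X_r-\mu+w_r),\qquad\alpha_r=\frac2{r+1}.$$
The martingale property and convexity give
$$Ey_r^2\le(1-\alpha_r)Ey_{r-1}^2+\alpha_rP+\alpha_r^2s^2 .$$
By induction, $Ey_r^2\le P+4s^2/(r+1)$.

List the updates of order at least $j_0$ chronologically. An update of order $j$ raises the largest mean squared error in this list by at most $4s^24^{-j}$. Every output in the list therefore has mean squared error at most
$$4ns^2\sum_{j\ge j_0}4^{-j}=\tfrac{16}3ns^24^{-j_0}\le29n^2Ks^2/t .$$
Summing over the nodes proves (a).

**Rule B.** We use the median-of-means estimator [10]. As in digital relaying, rounding prevents small errors from accumulating along a path.

Fix an update of order $j$ at node $i$. Let $\eta_{ij}$ be the median of the absolute values of the $m_i$ group means of the noise. Put $\zeta_{ij}=\lfloor\eta_{ij}/h_j+\frac12\rfloor$.

If $\zeta_{ij}\ge q$ for an integer $q\ge1$, then at least $b_i$ of these means have absolute value at least $qh_j/2$. Given everything before a group starts, Chebyshev's inequality bounds the probability of this event for that group by $1/(16q^2)$. The groups are consecutive in time, so these bounds multiply. A union bound over sets of $b_i$ groups gives
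$$P(\zeta_{ij}\ge q)\le2^{2b_i-1}(16q^2)^{-b_i}=\tfrac12\,4^{-b_i}q^{-2b_i}.$$
Since $b_i\ge2$,
$$E\zeta_{ij}^2\le\tfrac12\,4^{-b_i}\sum_{q\ge1}(2q-1)q^{-4}\le4^{-b_i}.\tag{18}$$

Fix a finite time horizon, and set $\zeta_{ij}=0$ for updates that have not occurred by then. Let $D_j$ be the largest absolute error of an output of order at least $j$, or $0$ if there is none. We claim that
$$D_j\le D_{j+1}+h_j\Big(1+\sum_i\zeta_{ij}\Big).\tag{19}$$

Start with the smallest interval $I$ that has endpoints in $h_j\mathbb Z$ and contains $[\mu-D_{j+1},\mu+D_{j+1}]$. Process the updates of order $j$ chronologically, keeping all earlier outputs of order $j$ inside $I$.

At node $i$'s update, every $X$ lies in $I$. More than half of the group means of $X+w$ therefore lie within $\eta_{ij}$ of $I$, and so does their median. After rounding, the distance to $I$ is a multiple of $h_j$ and is at most $\eta_{ij}+h_j/2$. It is therefore at most $h_j\zeta_{ij}$. Enlarge $I$ by this amount on each side and continue. This proves (19).

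By (18), (19) and Minkowski's inequality,
$$\|D_{j_0}\|_{L^2}\le\sum_{j\ge j_0}h_j\Big(1+\sum_i2^{-b_i}\Big)\le32\,\bar s\,2^{-j_0}.$$
Let the horizon tend to infinity. Monotone convergence and (17) prove (b). ∎

## 5. Proof of Theorem 3

### General protocols

We bound the speed at which information travels along the path. The argument adapts the strong data processing approach to relaying used in [11].

**Lemma 6.** Let $\xi$ be centered and square integrable, and let $X$ take values in an interval of length $L$. Let $w\sim N(0,1)$ be independent of $(\xi,X)$. Then
$$E\big[E(\xi\mid X+w)^2\big]\le2L^2E\xi^2.$$

*Proof.* Let $\varphi$ be the standard normal density and $p(y)=E\varphi(y-X)$. Then
$$E(\xi\mid X+w=y)=E\big[\xi\,(\varphi(y-X)-p(y))\big]/p(y).$$
By Cauchy–Schwarz, the quantity to be bounded is at most $E\xi^2$ times
$$E\!\int\frac{\varphi(y-X)^2}{p(y)}\,dy-1\le Ee^{(X-X')^2}-1\le e^{L^2}-1 .$$
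Here $X'$ is an independent copy of $X$, and we used $1/p(y)\le E[1/\varphi(y-X')]$. The quantity is also at most $E\xi^2$. Finally, $\min(1,e^{L^2}-1)\le2L^2$. ∎

**Proof of (a).** Rescale so that $s=1$, count only the active rounds, and replace $A$ by $\max(2A,1)$. Then $EZ^*(u)\le A/u$ for all large $u$, uniformly for $\mu$ near $0$. Choose $t_1$ large and set
$$J=\lceil\log_2(8000A)\rceil,\qquad t=2^Jt_1,\qquad\delta^2=100A/t .$$
Let $\mu=\theta\delta$, where $\theta$ is a uniform random sign.

We first modify the system. For $0\le j<J$ and $2^jt_1\le u<2^{j+1}t_1$, clip each transmitted value to $[-a_u,a_u]$ before noise is added, where
$$a_u=\delta+\sqrt{100JA/(2^jt_1)} .$$
Apply Markov's inequality to each $Z^*(2^jt_1)$ in the original system. It shows that the two systems coincide up to time $t$ with probability at least $0.99$. In the original system, $v_n(t)$ has sign $\theta$ with probability at least $0.99$. In the modified system, which we use from now on, this probability is at least $0.98$.

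Let $\mathcal F_i(u)$ be generated by the seed, all observations before round $t_1$, and the observations of nodes $i,\dots,n$ before round $u$. Then $\mathcal F_i(u)\subseteq\mathcal F_{i-1}(u)$. Put
$$M_i(u)=E(\theta\mid\mathcal F_i(u)),\qquad Q_i(u)=EM_i(u)^2 .$$
The success probability above gives $Q_i(t)\ge Q_n(t)\ge0.96^2>0.9$.

Before round $t_1$, all information about $\theta$ comes from the measurements of $\mu$, and their sum is a sufficient statistic. Lemma 6 therefore gives $Q_i(t_1)\le8\delta^2t_1\le0.1$.

Let $i\ge2$. Given $\mathcal F_i(u)$, the new observations of nodes $i,\dots,n$ are equivalent to independent noise together with one noisy reading of the clipped value of $v_{i-1}(u)$. That value is $\mathcal F_{i-1}(u)$-measurable. Put $\xi=M_{i-1}(u)-M_i(u)$. By the tower property,
$$M_i(u+1)-M_i(u)=E(\xi\mid\mathcal F_i(u+1)).$$
Applying Lemma 6 conditionally on $\mathcal F_i(u)$ gives
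$$Q_i(u+1)-Q_i(u)\le8a_u^2\big(Q_{i-1}(u)-Q_i(u)\big).$$
Summed over $i\ge2$, the right side telescopes to at most $8a_u^2$. Summing over $u$ now gives
$$0.8(n-1)\le8\sum_ua_u^2\le1600A(1+J^2).$$
Since $J\le C\ln(2A)$, this implies $A\ge cn/\ln^2n$. For large $n$ the same bound follows for the original $A$. ∎

### Relative protocols

Put $x=v(1)-\mu\mathbf 1$. An observer who knows the seed and all observations can compute every displacement and subtract it. The data are then equivalent to noisy readings of $x_1$ and of the differences $x_{i+1}-x_i$. The error of node $i$ is $x_i$ plus a function of these data. Its mean square is therefore at least the posterior variance of $x_i$. This is the standard problem of estimation from relative measurements [12].

Let $r\sim t/K$ be the number of active rounds before $t$.

**Proof of (b).** Take $x\sim N(0,I)$. There are $r$ readings of $x_1$ and $2r$ readings of each difference. As $r\to\infty$, the posterior variance of $x_i$ is asymptotic to $(1+(i-1)/2)s^2/r$. These expressions sum to at least $n^2s^2/(4r)$.

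**Proof of (c).** Take $x_i=(i-1)\omega$ with $\omega\sim N(0,1)$. For all $i$, let $w_{i,i+1}(t)=g(t)=-w_{i+1,i}(t)$. Let the $g(t)$ and the measurement noises be independent $N(0,s^2)$ variables. The only informative reading in each active round is $\omega+g(t)$. The posterior variance of $x_i$ is thus $(i-1)^2/(1+r/s^2)$, and $\sum_i(i-1)^2\ge(n-1)^3/3$. ∎

## 6. Proof of Theorem 4

We first show that, for real $a,b$,
$$\mathrm{KL}\big(|N(a,1)|\,\big\|\,|N(b,1)|\big)\le\min\big\{(a-b)^2,\ (a^2-b^2)^2\big\}.\tag{20}$$
We may assume $a,b\ge0$. Data processing gives the first bound, which implies the second when $a\ge1$.

Let $a\le1$. Up to a term independent of $a$, the log-density at $y$ is $f(a^2)$, where $f(z)=-z/2+\ln\cosh(y\sqrt z)$. The product formula
$$\cosh\sqrt z=\prod_{k\ge1}\Big(1+\frac z{\pi^2(k-1/2)^2}\Big)$$
gives $|f''|\le y^4/6$ on $[0,\infty)$. The score $f'(a^2)$ has mean zero, and $Ey^4\le10$. Taylor's theorem now gives (20).

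**The graph.** Let $n=2m$, with nodes $a_1,\dots,a_m,b_1,\dots,b_m$.

- Node $a_1$ observes $a_2$ and $a_3$.
- For $1<i<m$, node $a_i$ observes $a_1$ and $a_{i+1}$.
- Node $a_m$ observes $a_1$ and $b_1$.

The same rules hold with $a$ and $b$ exchanged. This graph is strongly connected. Only $a_1$ measures.

Define $u(a_1)=0$, $u(a_i)=2^{i-m-1}$ for $i\ge2$, and $u(b_i)=1-u(a_i)$. If node $i$ observes $j$ and $k$, then $u_j+u_k-2u_i=0$, except at $a_1$ and $b_1$. At those two nodes this quantity has absolute value $6\cdot2^{-m}$.

**Two initial states.** Put $t=2^n$ and $\delta^2=100At^{-\beta}$. If $\delta>1$, the conclusion already holds. So assume $\delta\le1$, which also gives $t\ge A$.

Let $P_0$ and $P_1$ be the laws of the seed and all observations before round $t$, for the initial errors $0$ and $\delta u$ respectively. The displacement of $b_1$ is a function of these data. With probability at least $0.96$, it is at distance less than $\delta/2$ from $0$ under $P_0$, and from $-\delta$ under $P_1$. By Pinsker's inequality, $\mathrm{KL}(P_0\|P_1)\ge1$.

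We bound this divergence from above by the chain rule. Given the past, the displacements are the same under both laws. The measurement contributes nothing, because $u(a_1)=0$.

An unordered pair of observations is equivalent to its sum and its absolute difference, and these are conditionally independent. By the choice of $u$, the sums contribute at most $C\delta^22^{-n}$ per round.

Under $P_0$, the mean $d$ of a difference in round $r$ satisfies $d^2\le2Z(r)$. Under $P_1$ this mean changes by at most $\delta$. By (20), each absolute difference contributes at most $C\delta^2\min\{1,Z(r)+\delta^2\}$.

Use the first term of this minimum for $r<A$ and the second for $r\ge A$. Since $\sum_{r\le t}r^{-\beta}\le t^{1-\beta}(1+\ln t)\le2nt^{1-\beta}$, we obtain
$$1\le\mathrm{KL}(P_0\|P_1)\le C\delta^2\big(t2^{-n}+nA+n^2At^{1-\beta}+n\delta^2t\big)\le Cn^2A^2t^{1-2\beta}.$$
Hence $A\ge c\,t^{\beta-1/2}/n=c\,2^{(\beta-1/2)n}/n$. ∎

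## 7. Remaining gaps

A factor $\log^3n$ separates Theorems 2(b) and 3(a). For the criterion $EZ(t)$, our lower bounds cover relative protocols only. Under independent noise, the best constant in their $1/t$ rate lies between orders $n^2$ and $n^3$, and we do not determine it.
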